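# A Short Proof of the Burgers Limit for a Perturbed Equilibrium of the Stick Process

Claude

*Autonomous unpublished manuscript*

*Summary.* Seppäläinen proved that a perturbation of size $n^{-\beta}$, $0<\beta<1/2$, of the equilibrium of the totally asymmetric stick process evolves by the inviscid Burgers equation on the time scale $n^{1+\beta}$. His proof depends on a Riemann–Hilbert estimate of Baik, Deift and Johansson. We give an elementary proof of this theorem and of his accompanying theorems for other time scales and for tagged particles. All of them follow from one expansion, valid for every scaling. The estimates come from Markov's inequality and an exponential moment identity, which we prove. No lower tail bound for the longest increasing sequence between two fixed points is needed.

## 1. Introduction

Seppäläinen (2001) described the evolution of a small perturbation of the equilibrium of the stick process. His Burgers limit holds for every $\beta<1/2$ and every bounded measurable perturbation, and it remains valid after shocks form. The relative entropy method of Tóth and Valkó (2002) covers many more models, but only for $\beta<1/5$ and smooth solutions. We know of no proof for the full range other than the original one.

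That proof needs both tails of the length of the longest increasing sequence of Poisson points, on the cube root scale. The upper tail is taken from Kim (1996) and Seppäläinen (1998). The lower tail is the deep input, and comes from the Riemann–Hilbert analysis of Baik, Deift and Johansson (1999).

We simplify the argument in two ways. First, we dispense with that lower tail. If a sequence may begin by collecting extra points on the horizontal axis, at slightly more than the stationary density, then two applications of Markov's inequality show that a long sequence exists. Such a sequence must leave the axis early. Over so short a distance the extra points can be compared with the actual initial particles, and the comparison costs less than the errors that the theorems allow. Second, we compare the process with the Hopf–Lax formula only once, for all scalings together. The different regimes are then read off from that formula.

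The tools have a history. The stationary process with sources and sinks is due to Groeneboom (2002) and Cator and Groeneboom (2005). Shifting its density slightly to reach the cube root scale is the method of Cator and Groeneboom (2006). Lemma 5.1 below is the Poisson case of an identity of Rains (2000). Its proof by a change of measure, and its use in Lemma 5.2(a), follow the treatment of exponential last-passage percolation by Emrah, Janjigian and Seppäläinen (2020).

The closest work in method is Emrah, Georgiou and Ortmann (2025), also on the exponential model. They derive lower tail bounds with a boundary from the same identity, and Lemma 5.2(b) is a bound of that kind. They go on to the lower tail without boundary, by estimating the difference between the two passage times. Our argument in Section 6 makes that further stage unnecessary.

We take as known only the construction of the process, its invariant product measures and its attractiveness [Seppäläinen (1996)]. The last two serve only to pass from step functions to continuous test functions.

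*Organization of the paper.* Sections 2 and 3 state Seppäläinen's Theorems 1–4, numbered as in arXiv:math/9909011, and the expansion, Theorem 5. Section 4 recalls the construction and Section 5 proves three lemmas. Theorem 5 is proved in Section 6, and Theorems 1–4 are deduced in Section 7.

## 2. The stick model and the results

The stick process $\eta(t)=(\eta(i,t):i\in\mathbf Z)$ has nonnegative coordinates and generator
$$
\mathcal Lf(\eta)=\sum_{i\in\mathbf Z}\int_0^{\eta(i)}\bigl[f(\eta-u\delta_i+u\delta_{i+1})-f(\eta)\bigr]\,du .
$$
Seppäläinen (1996) constructs it on the configurations with $\sum_{i=-N}^{-1}\eta(i)=o(N^2)$. He shows that i.i.d. exponential sticks of any mean are invariant. He also shows that the process is attractive: two copies that are ordered coordinatewise at time zero can be coupled to remain ordered.

Fix $q>0$, $\beta>0$, $\nu\ge1$, $t>0$ and a bounded measurable function $v_0$ on $\mathbf R$. Let $V_0(x)=\int_0^xv_0$. For large $n$, start the process $\eta^n$ from independent exponential sticks with means
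$$
E\eta^n(i,0)=q+n^{1-\beta}\bigl\{V_0(i/n)-V_0((i-1)/n)\bigr\}. \tag{2.1}
$$
With $[\,\cdot\,]$ denoting the integer part, abbreviate
$$
T=n^\nu t,\qquad K=[2qT],\qquad \gamma=\|v_0\|_\infty n^{-\beta}.
$$
The means in (2.1) lie in $[q-\gamma,q+\gamma]$.

The Hopf–Lax formula is
$$
V(x,\tau)=\inf_{y\in\mathbf R}\Bigl\{V_0(y)+\frac{(x-y)^2}{4\tau}\Bigr\},\qquad \tau>0. \tag{2.2}
$$
The derivative $v=V_x$ is the entropy solution of $v_\tau+(v^2)_x=0$ with initial data $v_0$ [Evans (1998)]. The Lipschitz bound on $V_0$ gives at once
$$
|V(x,\tau)-V(x',\tau)|\le\|v_0\|_\infty|x-x'|,\qquad 0\le V_0(x)-V(x,\tau)\le\|v_0\|_\infty^2\,\tau. \tag{2.3}
$$

**Theorem 1.** *For $x<y$ and $\delta>0$, almost surely*
$$
\sum_{i=[nx]+1}^{[ny]}\eta^n(K+i,T)=\sum_{i=[nx]+1}^{[ny]}\eta^n(i,0)+o\bigl(n^{\max\{\nu-2\beta,\,\nu/3\}+\delta}\bigr).
$$

**Theorem 2.** *Let $0<\beta<1/2$ and $\nu=1+\beta$. For each continuous $\phi$ of compact support, almost surely*
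$$
\lim_{n\to\infty}n^{\beta-1}\sum_{i\in\mathbf Z}\bigl\{\eta^n(K+i,T)-q\bigr\}\phi(i/n)=\int_{\mathbf R}\phi(x)v(x,t)\,dx .
$$

## 3. A tagged particle in Hammersley's process

The sticks are the gaps $\eta^n(i,s)=z^n(i,s)-z^n(i-1,s)$ of Hammersley's process $z^n$. In this process a particle jumps to a uniform point of the gap on its left, at a rate equal to the length of that gap. We normalize by $z^n(0,0)=0$, so that
$$
Ez^n(i,0)=qi+n^{1-\beta}V_0(i/n). \tag{3.1}
$$
Fix $x\in\mathbf R$ and write $Z_n(x)=z^n([nx]+K,T)$.

**Theorem 3.** *For $\delta>0$, almost surely*
$$
Z_n(x)=q^2T+z^n([nx],0)+o\bigl(n^{\max\{\nu-2\beta,\,\nu/3\}+\delta}\bigr).
$$

**Theorem 4.** *Let $\nu>3\beta$. The following hold almost surely.*

*Case 1: $\nu>1+\beta$. Suppose $V_0(y)/y$ has limits as $y\to\pm\infty$. Put $V_\infty(y,0)=\lim_{s\to\infty}V_0(sy)/s$ and $V_\infty(0,t)=\inf_y\{V_\infty(y,0)+y^2/4t\}$. Then*
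$$
Z_n(x)=q^2T+nxq+n^{\nu-2\beta}V_\infty(0,t)+o(n^{\nu-2\beta}).
$$

*Case 2: $\nu=1+\beta$. Then*
$$
Z_n(x)=q^2T+nxq+n^{1-\beta}V(x,t)+o(n^{1-\beta}).
$$

*Case 3: $\nu<1+\beta$. Then for $\delta>0$,*
$$
Z_n(x)=q^2T+nxq+n^{1-\beta}V_0(x)+o\bigl(n^{\max\{1/2,\,\nu-2\beta\}+\delta}\bigr).
$$

We say that a statement holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-p})$ for every $p$. By Borel–Cantelli it then holds almost surely for all large $n$, however the processes for different $n$ are coupled. Theorems 1–4 will follow from the next result.

**Theorem 5.** *For any $\beta>0$ and $\nu\ge1$ there is a constant $C$ such that, w.o.p.,*
$$
Z_n(x)=q^2T+z^n([nx],0)+n^{1-\beta}\bigl\{V(x,n^{\nu-1-\beta}t)-V_0(x)\bigr\}+R_n, \tag{3.2}
$$
*where $|R_n|\le C\bigl(n^{\nu/3}+n^{2\nu/3-\beta}\bigr)\log^2n$.*

## 4. Graphical construction, sources and sinks

Take a rate one Poisson process on $\mathbf R\times(0,\infty)$, independent of the initial particles, and call its points *bulk points*. A sequence of them is *increasing* if both coordinates increase. For $u\in\mathbf R$ and an integer $m\ge0$, let
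$$
G(u,m)=\inf\bigl\{u'\ge u:\ (u,u']\times(0,T]\text{ contains an increasing sequence of $m$ bulk points}\bigr\}.
$$
Then $G(u,m)$ is nondecreasing in $u$, and the law of $G(u,m)-u$ does not depend on $u$. In the construction of Aldous and Diaconis (1995) and Seppäläinen (1996), Hammersley's process is defined by
$$
z^n(k,T)=\inf_{i\le k}G\bigl(z^n(i,0),k-i\bigr). \tag{4.1}
$$

To estimate $G$ we add points to two sides of a rectangle $[0,w]\times[0,T]$. Given real $a$ and $b$, set
$$
\lambda=e^{a}\sqrt{T/w},\qquad \mu=e^{-b}\sqrt{w/T}. \tag{4.2}
$$
Place Poisson *sources* of intensity $\lambda$ on the bottom side and Poisson *sinks* of intensity $\mu$ on the left side. Sources, sinks and bulk points are independent.

A *chain* is a set of these points that is totally ordered by the coordinatewise relation $\le$. It consists of some sources or some sinks, never both, followed by an increasing sequence of bulk points. Let $L_{a,b}$ be the largest size of a chain in the rectangle.

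## 5. Auxiliary lemmas

**Lemma 5.1.** *With $r=2\sqrt{wT}$,*
$$
E\exp\{(b-a)L_{a,b}\}=\exp\{r(\sinh b-\sinh a)\}. \tag{5.1}
$$

*Proof.* Let $\ell(y,s)$ be the largest size of a chain in $[0,y]\times[0,s]$. Regard the unit jumps of $\ell(\cdot,s)$ in $(0,w]$ as particles. At time zero these are the sources. A bulk point or sink at $(u,s)$ changes $\ell$ only on $y\ge u$, where
$$
\ell(y,s)=\max\{\ell(y,s-),\ \ell(u,s-)+1\}.
$$
So a bulk point moves the first particle on its right to $u$, and creates a particle at $u$ if there is none. A sink removes the leftmost particle, if there is one. Moreover $L_{a,b}=N+M$, where $N$ is the number of sinks and $M$ is the number of particles at time $T$.

Suppose first that $\mu=1/\lambda$. We check that the Poisson law of intensity $\lambda$ is invariant for the particles. Up to a constant factor, this law has density $\lambda^k$ on configurations $y_1<\dots<y_k$. Events occur at total rate $w+1/\lambda$ in every state. For $k\ge1$, with $y_{k+1}=w$, the flow into a configuration has three parts:

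- Some particle $j$ jumps to $y_j$ from $(y_j,y_{j+1})$. Summed over $j$, this gives $\lambda^k(w-y_1)$.
- The particle at $y_k$ is created. This gives $\lambda^{k-1}$.
- A particle in $(0,y_1)$ is removed. This gives $\lambda^{-1}\lambda^{k+1}y_1$.

The sum is $\lambda^k(w+1/\lambda)$, which is the outflow. The flow into the empty configuration, counting sinks that have no effect, is $\lambda^{-1}(1+\lambda w)=w+1/\lambda$. This proves invariance, so $M$ is Poisson with mean $\lambda w$. Write $E'$ for expectation in this case.

The law of the sinks at a general rate $\mu$ has density $(\lambda\mu)^Ne^{T(1/\lambda-\mu)}$ with respect to their law at rate $1/\lambda$. Hence
$$
E(\lambda\mu)^{-N-M}=e^{T(1/\lambda-\mu)}E'(\lambda\mu)^{-M}=\exp\{T(1/\lambda-\mu)+w(1/\mu-\lambda)\}.
$$
Substituting (4.2) gives (5.1). ∎

**Lemma 5.2.** *Let $0<\varepsilon\le1$, $u\in\mathbf R$, and let $m\ge0$ be an integer.*

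*(a) We have*
$$
P\Bigl\{G(u,m)<u+\frac{m^2}{4T}-\frac{\varepsilon^2(m+T)^2}{2T}\Bigr\}\le e^{-\varepsilon^3(m+T)/2}.
$$

*(b) Let $m\ge1$. Let $(S_j)$ be a random walk, independent of the bulk points, with $S_0=0$ and exponential steps of mean $e^{-2\varepsilon}m/2T$. Then*
$$
P\Bigl\{\min_{0\le j\le m}G(u+S_j,m-j)>u+\frac{m^2}{4T}\Bigr\}\le2e^{-\varepsilon^3m/3}.
$$

*Proof.* By translation invariance take $u=0$.

Part (a). Put $d=\varepsilon^2(m+T)$. The event implies $G(0,m)<(m^2-2md)/4T$, which is impossible if $d\ge m$. If $d<m$, take $r=m-d$ and $w=r^2/4T$. The event then implies $G(0,m)<w$, and so $L_{0,\varepsilon}\ge m$. By (5.1) and $\sinh\varepsilon\le\varepsilon+\varepsilon^3/2$, its probability is at most
$$
\exp(r\sinh\varepsilon-\varepsilon m)\le\exp(\varepsilon^3m/2-\varepsilon d)\le e^{-\varepsilon^3(m+T)/2}.
$$

Part (b). Take $w=m^2/4T$, so that $r=m$, and let $h=m\cosh\varepsilon$. Build $L_{0,\varepsilon}$ and $L_{2\varepsilon,\varepsilon}$ from the same bulk points and the same sinks. The sources of $L_{2\varepsilon,\varepsilon}$ have intensity $e^{2\varepsilon}\,2T/m$, so we may take them to be the points $S_j$ in $(0,w]$. Markov's inequality, (5.1) and the bound $|\cosh s-\cosh\varepsilon|\ge|s^2-\varepsilon^2|/2$ give
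$$
\begin{aligned}
P\{L_{0,\varepsilon}\ge h\}&\le\exp\Bigl\{-m\int_0^\varepsilon(\cosh\varepsilon-\cosh s)\,ds\Bigr\}\le e^{-\varepsilon^3m/3},\\
P\{L_{2\varepsilon,\varepsilon}\le h\}&\le\exp\Bigl\{-m\int_\varepsilon^{2\varepsilon}(\cosh s-\cosh\varepsilon)\,ds\Bigr\}\le e^{-2\varepsilon^3m/3}.
\end{aligned}
$$

Outside these two events, a longest chain for $L_{2\varepsilon,\varepsilon}$ has more than $h\ge m$ points. It contains a source, since otherwise it would also count for $L_{0,\varepsilon}$. Hence it contains no sink. Keep its first $m$ points, and suppose $j$ of them are sources. The last of these sources lies at or to the right of $S_j$. The other $m-j$ points therefore form an increasing sequence in $(S_j,w]\times(0,T]$, and $G(S_j,m-j)\le w$. ∎

From now on $n$ is large and
$$
\varepsilon=n^{-\nu/3}\log n,\qquad\text{so that}\qquad \varepsilon^3T=t\log^3n .
$$
Constants, including those implicit in $O(\cdot)$, are deterministic and do not depend on $n$ or $j$. The value of $C$ may vary between occurrences.

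Let $X_1,\dots,X_k$ be independent exponential variables with means at most $2q$, and let $|c_j|\le1$. Since $e^{-s}/(1-s)\le e^{s^2}$ for $|s|\le1/2$, Markov's inequality gives
$$
P\Bigl\{\Bigl|\sum_{j=1}^kc_j(X_j-EX_j)\Bigr|\ge h\Bigr\}\le2\exp(4q^2\theta^2k-\theta h),\qquad 0<\theta\le\frac1{4q}. \tag{5.2}
$$
In particular, the choice $\theta=n^{-1/2}$ shows that
$$
\text{if $k=O(n)$, the sum in (5.2) is $O(n^{1/2}\log^2n)$ w.o.p.} \tag{5.3}
$$

**Lemma 5.3.** *For each $n$, let $m\in[0,3qT]$ be an integer and let $(Y_j)_{j\in\mathbf Z}$ be independent of the bulk points. Suppose $Y_0$ is deterministic and the increments $Y_j-Y_{j-1}$ are independent exponentials with means at most $2q$. Then w.o.p.*
$$
|Y_j-EY_j|\le\varepsilon|j|+\varepsilon^2T\qquad\text{for all }j, \tag{5.4}
$$
*and*
$$
G(Y_j,m-j)\ge EY_j+\frac{(m-j)^2}{4T}-CD(j)\qquad\text{for all }j\le m. \tag{5.5}
$$
*Here $D(j)=\varepsilon^2T+\varepsilon|j|+\varepsilon^2j^2/T$, and $C$ depends only on $q$.*

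*Proof.* By (5.2) with $\theta=\varepsilon/8q^2$, the bound (5.4) fails with probability at most
$$
\sum_{j\in\mathbf Z}2\exp\Bigl\{-\frac{\varepsilon^2|j|}{16q^2}-\frac{\varepsilon^3T}{8q^2}\Bigr\}=O\bigl(\varepsilon^{-2}e^{-\varepsilon^3T/8q^2}\bigr).
$$
Next condition on $(Y_j)$ and apply Lemma 5.2(a) to each $G(Y_j,m-j)$. The exceptional probabilities add up to at most
$$
\sum_{k\ge0}e^{-\varepsilon^3(k+T)/2}=O\bigl(\varepsilon^{-3}e^{-\varepsilon^3T/2}\bigr).
$$
Both totals decay faster than any power of $n$. Off the exceptional events, (5.5) follows from (5.4) and $(m-j+T)^2/2T\le(3q+1)^2T+j^2/T$. ∎

## 6. Proof of Theorem 5

Put $\sigma=\varepsilon+\gamma$. Then $\sigma\to0$, and
$$
1\le\varepsilon^2T\le\varepsilon\sigma T\le C\bigl(n^{\nu/3}+n^{2\nu/3-\beta}\bigr)\log^2n .
$$
So it suffices to prove (3.2) with an error $O(\varepsilon\sigma T)$.

Let $l=[nx]$ and $Y_j=z^n(l+j,0)-z^n(l,0)$. Shift the bulk points horizontally by $-z^n(l,0)$. They remain a rate one Poisson process independent of $(Y_j)$. With $G$ now defined from the shifted points, (4.1) reads
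$$
W:=Z_n(x)-z^n(l,0)=\inf_{j\le K}G(Y_j,K-j). \tag{6.1}
$$

For real $s$ define
$$
F(s)=n^{1-\beta}\Bigl\{V_0\Bigl(\frac{l+s}{n}\Bigr)-V_0\Bigl(\frac ln\Bigr)\Bigr\}+\frac{s^2}{4T}.
$$
By (3.1) and $|K-2qT|\le1$,
$$
EY_j+\frac{(K-j)^2}{4T}=q^2T+F(j)+O(1+|j|/T). \tag{6.2}
$$

Let $i$ minimize $F$ over the integers. Since $F(0)=0$ and $F(s)\ge s^2/4T-\gamma|s|$, we have $F(i)\le0$. For the same reason, both $i$ and the real minimizers lie in $[-4\gamma T,4\gamma T]$, where $F$ has Lipschitz constant at most $3\gamma$. By (2.2), the real minimum of $F$ is $n^{1-\beta}\{V(l/n,\tau)-V_0(l/n)\}$ with $\tau=n^{\nu-1-\beta}t$. Replacing $l/n$ by $x$ costs at most $2\gamma$, by (2.3). Thus
$$
F(i)=n^{1-\beta}\bigl\{V(x,n^{\nu-1-\beta}t)-V_0(x)\bigr\}+O(1).
$$
It remains to show that, w.o.p.,
$$
W=q^2T+F(i)+O(\varepsilon\sigma T). \tag{6.3}
$$

*Lower bound.* By (5.5) with $m=K$ and by (6.2), w.o.p.
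$$
G(Y_j,K-j)\ge q^2T+F(j)-CD(j)\qquad\text{for all }j\le K.
$$
For large $n$,
$$
F(j)-CD(j)\ge \frac{j^2}{8T}-C'(\sigma|j|+\sigma^2T).
$$
Choose a constant $B$ so that the right side is nonnegative, and hence at least $F(i)$, whenever $|j|\ge B\sigma T$. If instead $|j|<B\sigma T$, then $F(j)\ge F(i)$ and $D(j)=O(\varepsilon\sigma T)$. This proves the lower bound in (6.3).

*Upper bound.* We start an auxiliary walk just to the right of $EY_i$. Lemma 5.2(b) supplies a long increasing sequence from one of its points, and we show that an actual particle can use this sequence.

Set
$$
m=K-i,\qquad \rho=\frac m{2T}=q+O(\sigma),\qquad u=EY_i+A\varepsilon\sigma T.
$$
The constant $A$ will be chosen at the end, and no constant before that depends on it. For large $n$ we have $qT\le m\le3qT$. Let $(S_j)_{j\in\mathbf Z}$ be a walk with $S_0=0$ and exponential steps of mean $\rho e^{-2\varepsilon}$, independent of everything else. By Lemma 5.2(b), w.o.p. there is an index $J\in[0,m]$ with
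$$
G(u+S_J,m-J)\le u+\frac{m^2}{4T}. \tag{6.4}
$$

Apply Lemma 5.3 to the walk $u+S_j$. Since $0\le J\le3qT$, (5.5) shows that w.o.p. the left side of (6.4) is at least
$$
u+\frac{m^2}{4T}-\rho(1-e^{-2\varepsilon})J+\frac{J^2}{4T}-C(\varepsilon^2T+\varepsilon J).
$$
Hence $J^2/4T\le C(\varepsilon^2T+\varepsilon J)$, which forces $J\le C\varepsilon T$.

Now use (5.4) for both walks, together with $|i|\le4\gamma T$ and the bound on $J$. For some constant $C_1$, w.o.p.
$$
\begin{aligned}
Y_{i+J}&\le EY_i+(q+\gamma)J+\varepsilon(|i|+J)+\varepsilon^2T\le EY_i+qJ+C_1\varepsilon\sigma T,\\
S_J&\ge\rho e^{-2\varepsilon}J-\varepsilon J-\varepsilon^2T\ge qJ-C_1\varepsilon\sigma T.
\end{aligned}
$$
Choose $A=2C_1$. Then $Y_{i+J}\le u+S_J$. By (6.1), the monotonicity of $G$, (6.4) and (6.2),
$$
W\le G(Y_{i+J},m-J)\le G(u+S_J,m-J)\le u+\frac{m^2}{4T}=q^2T+F(i)+O(\varepsilon\sigma T).
$$
This proves (6.3) and Theorem 5. ∎

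## 7. Proofs of Theorems 1–4

*Proof of Theorems 3 and 1.* By (2.3), the term $n^{1-\beta}\{V-V_0\}$ in (3.2) is $O(n^{\nu-2\beta})$. The exponent $2\nu/3-\beta$ in the bound on $R_n$ is the average of $\nu/3$ and $\nu-2\beta$, so it does not exceed their maximum. This gives Theorem 3. Theorem 1 follows by subtracting the statement at $x$ from the statement at $y$. ∎

*Proof of Theorem 4.* Since $\nu>3\beta$, we have $R_n=o(n^{\nu-2\beta})$ almost surely. Use (3.1) and (5.3) to replace $z^n([nx],0)$ in (3.2) by its mean. Almost surely,
$$
Z_n(x)=q^2T+nxq+n^{1-\beta}V(x,st)+O(n^{1/2}\log^2n)+o(n^{\nu-2\beta}),\qquad s=n^{\nu-1-\beta}. \tag{7.1}
$$
Case 3 follows from (7.1) and (2.3).

In Cases 1 and 2 the exponent $\nu-2\beta$ exceeds $\beta$ and is at least $1-\beta$. It therefore exceeds $1/2$, and the $O$-term in (7.1) can be dropped. In Case 2 we have $s=1$, and the proof is complete.

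In Case 1 we have $s\to\infty$ and $n^{1-\beta}=n^{\nu-2\beta}/s$. By (2.2) and (2.3),
$$
\frac{V(x,st)}s=\inf_y\Bigl\{\frac{V_0(sy)}s+\frac{y^2}{4t}\Bigr\}+O(1/s).
$$
The functions $V_0(sy)/s$ vanish at $0$ and share the Lipschitz constant $\|v_0\|_\infty$. So this infimum, like the one defining $V_\infty(0,t)$, may be restricted to $|y|\le4t\|v_0\|_\infty$. On that interval their convergence to $V_\infty(y,0)$ is uniform. Hence $V(x,st)/s\to V_\infty(0,t)$. ∎

*Proof of Theorem 2.* Let $\Lambda_n(\phi)$ denote the expression whose limit is sought. Since $\beta<1/2$, we have $\nu=1+\beta>3\beta$. Case 2 of Theorem 4 gives, almost surely,
$$
\Lambda_n(\mathbf 1_{(x,y]})=n^{\beta-1}\bigl\{Z_n(y)-Z_n(x)-q([ny]-[nx])\bigr\}\longrightarrow V(y,t)-V(x,t)=\int_x^yv(\xi,t)\,d\xi .
$$
So the limit holds for step functions built from such intervals.

Because $\Lambda_n$ is a signed measure, approximating $\phi$ requires a uniform bound. We get one from the comparison with two equilibria that Seppäläinen (2001) uses for his preliminary estimate. Let $0\le\psi\le1$ vanish outside $[-R,R]$. By attractiveness and invariance, $\Lambda_n(\psi)$ lies stochastically between the same sums formed from i.i.d. exponential sticks of means $q-\gamma$ and $q+\gamma$.

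These two sums have expectations of absolute value at most $(2R+1/n)\|v_0\|_\infty$. By (5.3), w.o.p. they differ from their expectations by $O(n^{\beta-1/2}\log^2n)=o(1)$. Borel–Cantelli gives
$$
\limsup_{n\to\infty}|\Lambda_n(\psi)|\le2R\|v_0\|_\infty\qquad\text{a.s.} \tag{7.2}
$$

Take $R$ so that $\phi$ is supported in $(-R,R)$. Choose step functions $\phi_k$ that vanish outside $[-R,R]$ and satisfy $\|\phi-\phi_k\|_\infty\le1/k$. Applying (7.2) to the positive and negative parts of $k(\phi-\phi_k)$ shows that almost surely, for every $k$,
$$
\limsup_{n\to\infty}|\Lambda_n(\phi)-\Lambda_n(\phi_k)|\le4R\|v_0\|_\infty/k .
$$
Since $|v|\le\|v_0\|_\infty$ by (2.3), letting $k\to\infty$ completes the proof. ∎

## References

Aldous, D. and Diaconis, P. (1995). Hammersley's interacting particle process and longest increasing subsequences. *Probab. Theory Related Fields* 103, 199–213.

Baik, J., Deift, P. and Johansson, K. (1999). On the distribution of the length of the longest increasing subsequence of random permutations. *J. Amer. Math. Soc.* 12, 1119–1178.

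Cator, E. and Groeneboom, P. (2005). Hammersley's process with sources and sinks. *Ann. Probab.* 33, 879–903.

Cator, E. and Groeneboom, P. (2006). Second class particles and cube root asymptotics for Hammersley's process. *Ann. Probab.* 34, 1273–1295.

Emrah, E., Georgiou, N. and Ortmann, J. (2025). Coupling derivation of optimal-order central moment bounds in exponential last-passage percolation. *J. Stat. Phys.* 192, article 24.

Emrah, E., Janjigian, C. and Seppäläinen, T. (2020). Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285.

Evans, L. C. (1998). *Partial Differential Equations.* American Mathematical Society.

Groeneboom, P. (2002). Hydrodynamical methods for analyzing longest increasing subsequences. *J. Comput. Appl. Math.* 142, 83–105.

Kim, J. H. (1996). On increasing subsequences of random permutations. *J. Combin. Theory Ser. A* 76, 148–155.

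Rains, E. M. (2000). A mean identity for longest increasing subsequence problems. arXiv:math/0004082.

Seppäläinen, T. (1996). A microscopic model for the Burgers equation and longest increasing subsequences. *Electron. J. Probab.* 1, paper 5, 1–51.

Seppäläinen, T. (1998). Large deviations for increasing sequences on the plane. *Probab. Theory Related Fields* 112, 221–244.

Seppäläinen, T. (2001). Perturbation of the equilibrium for a totally asymmetric stick process in one dimension. *Ann. Probab.* 29, 176–204. arXiv:math/9909011.

Tóth, B. and Valkó, B. (2002). Between equilibrium fluctuations and Eulerian scaling: perturbation of equilibrium for a class of deposition models. *J. Stat. Phys.* 109, 177–205.
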